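\documentclass[12pt,letterpaper]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Functions of exponential type and nef tangent bundles]
{Functions of exponential type on canonical extensions and nef tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Greb--Wong and H\"oring--Peternell predicts that a compact
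K\"ahler manifold has nef tangent bundle exactly when its canonical extension
$Z$ is Stein. We prove a quantitative form of this conjecture in every
dimension: the tangent bundle is nef if and only if $Z$ has a finite holomorphic
map to some $\C^m$ whose components are of exponential type along the fibres.
The growth class cannot be lowered. The conjecture without a growth condition is
not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a K\"ahler manifold $(X,\omega)$, only special functions can be quantized at
a fixed value of Planck's constant. Chan, Leung and Li \cite{CLL} singled these
out by a finiteness condition on flat sections of the Weyl bundle, and showed
that they form a sheaf of twisted differential operators. In the classical limit
they are the polynomials, with holomorphic coefficients, in the derivatives
$u_j=\partial\rho/\partial z^j$ of a K\"ahler potential $\rho$. The $u_j$ become
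holomorphic fibre coordinates on an affine bundle $Z\to X$ modelled on $T^*X$.
This bundle appears in the work of Semmes \cite{Semmes} and Donaldson
\cite{Donaldson}, and Greb and Wong \cite{GW} call it the \emph{canonical
extension} of $X$.

The supply of holomorphic functions on $Z$ should measure the positivity of
$TX$. Following a question in \cite{GW}, H\"oring and Peternell
\cite[Conjecture 1.1]{HP} conjectured that
\begin{equation}\label{eq:conj}
\text{$Z$ is Stein if and only if $TX$ is nef.}
\end{equation}
M\"uller \cite{Muller} proved that nefness is sufficient, assuming that Fano
manifolds with nef tangent bundle have big tangent bundle. That assumption is
the main theorem of Wang \cite{Wang}. Much less is known about necessity. If $Z$
is Stein then $TX$ is pseudoeffective \cite{HP}, and if $Z$ is affine then $TX$
is big \cite{GW}. Fano threefolds with affine $Z$ are homogeneous \cite{HP2}.
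The case of projective surfaces was recently completed by Denisi and H\"oring
\cite{DH}.

In this paper we prove \eqref{eq:conj} in all dimensions, provided that
Steinness is witnessed by functions of controlled growth. The right growth class
is visible on a torus. There $Z\cong(\C^*)^{2n}$ has no nonconstant holomorphic
function that is polynomial along the fibres, but its coordinates grow
exponentially along them. In general, $\omega$ defines a smooth section of $Z$,
and we let $N$ be one plus the squared fibrewise distance to this section. A
holomorphic function on $Z$ is \emph{of exponential type} if it is bounded by
$Ce^{C\sqrt N}$ for some $C$.

\begin{thm}[= Theorems \ref{thm:nef} + \ref{thm:converse}]\label{thm:main}
Let $(X,\omega)$ be a compact K\"ahler manifold with canonical extension $Z$.
The following are equivalent.
\begin{enumerate}
\item The tangent bundle $TX$ is nef.
\item There is a finite holomorphic map $Z\to\C^m$ whose components are of
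exponential type.
\item $Z$ is Stein and has a plurisubharmonic exhaustion $\varphi$ with
$\varphi\le C\sqrt N$ for some $C$.
\end{enumerate}
\end{thm}

Neither projectivity of $X$ nor rationality of $[\omega]$ is assumed. The bound
in (3) cannot be replaced by $o(\sqrt N)$, as tori show (Example
\ref{eg:torus}). The main implication is (3)$\Rightarrow$(1). It comes from the
following statement, which has no growth hypothesis.

\begin{thm}[= Theorem \ref{thm:discs}]
Suppose that $Z$ is Stein and $TX$ is not nef. Then there are holomorphic discs
in $Z$ whose centres tend to infinity, while the means of $\sqrt N$ over their
boundaries stay bounded.
\end{thm}

To be clear about what is left open, we bound the boundaries of these discs in
mean, and not uniformly. So we do not exclude a Stein canonical extension all of
whose plurisubharmonic exhaustions grow faster than linearly. By Theorem
\ref{thm:main}, conjecture \eqref{eq:conj} is equivalent to the assertion that
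there is no such extension.

Our argument resembles \cite{CLL} in that we treat the deformation parameter as a
number, and control its effect by the growth in the variables $u_j$. Here the
parameter is a scale $t$ on the fibres of $Z$. As $t\to0$ one sees $T^*X$, where
the failure of nefness produces discs with small boundary and distant centre. We
have to carry these discs to a value of $t$ bounded away from zero. For this we
maximize a functional over $t$ and the disc together. Stationarity gives a
holomorphic covector field along the disc. Since $z^j$ and $u_j$ are canonically
conjugate, it turns into a vector field, and this vector field changes $t$ at a
cost of order $|t|^2$. A reward $B|t|^2$ then pushes $t$ away from zero. Some
use of the symplectic structure is unavoidable, because the analogue of
\eqref{eq:conj} fails for general affine bundles \cite{HP}.

Two of the tools are borrowed from complex analysis. Covector fields along
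extremal discs go back to Lempert \cite{Lempert}, and truncation by outer
functions is a standard device in Hardy space theory, see \cite{Bourgain}. The
implication (1)$\Rightarrow$(2) adds a growth estimate to M\"uller's description
of $Z$ \cite{Muller}. It is the only place where \cite{Wang} is used.

\subsection*{Conventions}
\begin{itemize}
\item $X$ is connected of dimension $n$. Tangent and cotangent bundles are the
holomorphic ones, and repeated indices are summed.
\item $TX$ is \emph{nef} if the line bundle $\mathcal O(1)$, on the bundle of
lines in $T^*X$, has smooth metrics whose curvature has arbitrarily small
negative part \cite{DPS}.
\item A \emph{disc} is a holomorphic map defined near the closure of
$\Delta=\{|y|<1\}$. We write $\av v$ for the mean of $v$ over $\partial\Delta$.
\end{itemize}

\section{Quantizable functions via canonical extensions}

\subsection{The canonical extension of a K\"ahler manifold}
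\

On a coordinate chart $U$, write $\omega=i\partial\bar\partial\rho$. The manifold
$Z$ is glued from the sets $U\times\C^n$, with coordinates $(z,p)$, in such a way
that
\[
\eta=\Big(p_j-\frac{\partial\rho}{\partial z^j}\Big)dz^j
\]
is a global $(1,0)$-form. If $\rho'=\rho+g+\bar g$ with $g$ holomorphic, the
gluing rule is $p'_jdz'^j=p_jdz^j+dg$. Thus $\pi:Z\to X$ is a holomorphic torsor
under $T^*X$. We also regard $\eta$ as a smooth section of $\pi^*T^*X$, and put
\[
N=1+|\eta|^2 .
\]
This is an exhaustion function on $Z$.

The gluing preserves the holomorphic symplectic form $dp_j\wedge dz^j$. Hence
\begin{equation}\label{eq:sharp}
(A_jdz^j+B^jdp_j)^\sharp:=-B^j\frac{\partial}{\partial z^j}
+A_j\frac{\partial}{\partial p_j}
\end{equation}
defines a holomorphic isomorphism $T^*Z\to TZ$. We give $TZ$ the Hermitian norm
\[
\|Y\|^2=|\pi_*Y|^2+N^{-1}|\nabla_Y\eta|^2,
\]
where $\nabla$ is the Chern connection of $\pi^*T^*X$.

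\subsection{Functions of exponential type}
\

\begin{defn}
A holomorphic function $F$ on $Z$ is \emph{of exponential type} if
$|F|\le Ce^{C\sqrt N}$ for some constant $C$.
\end{defn}

\begin{rmk}
Expand $F=\sum_m F_m(\eta,\dots,\eta)$ along the fibres, where $F_m$ is a smooth
section of $\operatorname{Sym}^mTX$. The sum is finite precisely when $F_0$ is
locally a polynomial in the $u_j$ with holomorphic coefficients. These are the
classical limits of the quantizable functions of \cite{CLL}, and the nearly
holomorphic functions of Shimura \cite{Shimura}. By the Cauchy estimates,
exponential type relaxes finiteness to a bound $\sup|F_m|\le C^{m+1}/m!$.
\end{rmk}

The implication (2)$\Rightarrow$(3) of Theorem \ref{thm:main} is immediate. A
finite map $\Phi:Z\to\C^m$ makes $Z$ Stein, and one takes
$\varphi=\log(1+|\Phi|^2)$.

\section{Holomorphic discs from non-nef tangent bundles}

\subsection{The area functional}
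\

For a disc $f$ in $X$, $T^*X$ or $Z$, we set
\[
T(f)=\frac1\pi\int_\Delta\log\frac1{|y|}\,f^*\omega\ \ge 0,
\]
where $\omega$ is pulled back from $X$. The normalization is that of Green's
formula
$\av v-v(0)=\frac1\pi\int_\Delta\log\frac1{|y|}\,i\partial\bar\partial v$.

\begin{lem}\label{lem:T}
Let $f_s$ be a holomorphic family of discs in $Z$. Put $Y=\partial_sf_s$ and
$u=\pi_*Y$. Then
\[
\partial_sT(f_s)=\eta(Y(0))-\av{\eta(Y)},\qquad
\partial_s\partial_{\bar s}T(f_s)=\av{|u|^2}-|u(0)|^2 .
\]
\end{lem}

\begin{proof}
Locally, $\eta(Y)=p_ju^j-\partial_s(\rho\circ f_s)$, and $p_ju^j$ is holomorphic
in $(y,s)$. Therefore
$\partial_s(f_s^*\omega)=-i\partial\bar\partial\,\eta(Y)$ on $\Delta$, and
Green's formula gives the first identity. The same local expression gives
$\partial_{\bar s}\,\eta(Y)=-|u|^2$, which proves the second.
\end{proof}

\begin{lem}\label{lem:test}
Suppose that $TX$ is not nef. Then there is $a>0$ with the following property.
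For every $L\in\R$ there is a disc $\xi$ in $T^*X$ such that $|\xi|\le1$ on
$\partial\Delta$ and
\[
\log|\xi(0)|^2-aT(\xi)\ge L .
\]
\end{lem}

\begin{proof}
Assume instead that for each $a>0$ the left side is bounded by some $L_a$ on all
such discs. Let $\xi$ be any disc in the complement $Q$ of the zero section.
Apply the bound to $e^{-P}\xi$, where $P$ is a polynomial whose real part
approximates $\log|\xi|$ from above on $\partial\Delta$. In the limit,
\[
\log|\xi(0)|^2\le\av{\log|\xi|^2}+aT(\xi)+L_a .
\]
For $\xi_0\in Q$, let $v(\xi_0)$ be the infimum of
$\av{\log|\xi|^2}+aT(\xi)$ over the discs in $Q$ with centre $\xi_0$. Then
$-L_a\le v-\log|\cdot|^2\le0$, and $v(c\xi_0)=v(\xi_0)+\log|c|^2$ for
$c\in\C^*$.

By Magn\'usson's extension of Poletsky's theorem \cite{Magnusson}, this disc
envelope is the largest function below $\log|\cdot|^2$ that satisfies
$i\partial\bar\partial v\ge-a\omega$. So $v$ defines a metric on $\mathcal O(1)$
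with bounded weights and curvature at least $-a\omega$. Its Lelong numbers
vanish. Demailly's regularization theorem \cite{Demailly} therefore replaces it
by smooth metrics, with arbitrarily small further loss of positivity. Since $a$
is arbitrary, $TX$ is nef, a contradiction.
\end{proof}

From now on we fix such a number $a$. Until the end of Section
\ref{sec:main}, the letter $C$ denotes constants that depend only on
$(X,\omega,a)$.

\subsection{Vector fields that move the parameter}
\

For $\Lambda\ge1$ and $\nu\ge0$, put
\[
G(\nu)=\log(1+\nu)-\log(1+\nu/\Lambda),\qquad h(\nu)=\sqrt{1+\nu}.
\]
Then $0\le G\le\log\Lambda$, $\ 0\le G'\le(1+\nu)^{-1}$ and
$|G''|\le(1+\nu)^{-2}$. For $g\in\{G,h\}$ and $0<|t|\le1$, define a function and
a smooth vector field on $Z$ by
\[
g_t=g(|t|^2N),\qquad Y_g=a^{-1}(\partial g_t-a\eta)^\sharp .
\]
For $Y\in T_qZ$, let $\Lv g_t(Y)$ be the Levi form of the function
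$(s,q)\mapsto g_{te^s}(q)$ on $\C\times Z$, evaluated at $(0,q)$ on the vector
$(1,Y)$.

We also need a logarithmic barrier. For $r\ge2$, on the set $\{N<r^2\}$, let
\[
x=N/r^2,\qquad b_r=-r\log(1-x),
\]
and let $\Lv b_r$ be the Levi form of $b_r$. The following local computation is
carried out in Appendix \ref{app}.

\begin{lem}\label{lem:local}
For all tangent vectors $E$ and $Y$, and with $C$ independent of $t,\Lambda,r$:
\begin{enumerate}
\item $\|Y_g\|\le C$ and $|\pi_*Y_g|\le C|t|$ for $g\in\{G,h\}$;
\item $|\Lv G_t(Y_G+E)|\le C(|t|^2+\|E\|+\|E\|^2)$;
\item $|\Lv h_t(Y_h+E)|\le Ch_t\,(|t|^2+\|E\|+\|E\|^2)$;
\item $\|(\partial b_r)^\sharp\|\le\sqrt x/(1-x)$ and
$|\Lv b_r(Y)|\le Cb_r\|Y\|^2/(1-x)^2$.
\end{enumerate}
\end{lem}

The point is the factor $|t|^2$ in (2) and (3). It says that increasing $t$
while moving along $Y_g$ costs almost nothing.

\section{Nef tangent bundles from functions of exponential type}\label{sec:main}

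Throughout this section $Z$ is Stein and $TX$ is not nef. We embed $Z$ as a
closed submanifold of a Euclidean space. By the theorem of Docquier and Grauert
\cite{DG}, there is a holomorphic retraction $\varrho$ of a neighbourhood of $Z$
onto $Z$.

\subsection{A functional on discs}
\

Let $B\ge1$, $t_0=B^{-1/2}$ and $0<\epsilon\le1$. For $0<|t|\le t_0$ and a disc
$f$ in $Z$, define
\[
\F(t,f)=G_t(f(0))-aT(f)-\av{h_t\circ f}+\epsilon\log|t|^2+B|t|^2 .
\]
Since $T$ and $h$ are nonnegative,
\begin{equation}\label{eq:upper}
\F(t,f)\le G_t(f(0))+\epsilon\log|t|^2+1\le\log\Lambda+1 .
\end{equation}
So $M=\sup\F$ is finite.

The supremum need not be attained, and we use the barrier to control maximizing
sequences. Let $r\ge2$ be a power of $2$. For discs with $N\circ f<r^2$ on
$\partial\Delta$, put
\[
\F_r(t,f)=\F(t,f)-\av{b_r\circ f},\qquad M_r=\sup\F_r .
\]
Convexity of $-\log(1-x)$ gives $b_{2r}\le b_r/2$. Also $b_r\to0$ uniformly on
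compact sets. Hence $M_r$ increases to $M$. We only consider $r$ so large that
$M_r\ge M-1$.

\begin{defn}
Let $0<\delta\le1$. A pair $(t,f)$ is \emph{$(r,\delta)$-maximal} if
$\F_r(t,f)\ge M_r-\delta$.
\end{defn}

\begin{lem}\label{lem:apriori}
There is $t_1>0$, independent of $r$ and $\delta$, such that every
$(r,\delta)$-maximal pair satisfies
\[
|t|\ge t_1,\qquad \av{h_t\circ f}\le12,\qquad
\av{b_r\circ f}\le2(M_{2r}-M_r+\delta).
\]
\end{lem}

\begin{proof}
The first bound follows from $\F(t,f)\ge M-2$ and \eqref{eq:upper}. For the
second, compare $(t,f)$ with $(t/2,f)$. We have $G(\nu)-G(\nu/4)\le\log4$ and
$h(\nu)-h(\nu/4)\ge h(\nu)/2-1$. So
\[
\tfrac12\av{h_t\circ f}-1\le\log4+\epsilon\log4+B|t|^2+\delta\le5 .
\]
For the third, use
$M_{2r}\ge\F_{2r}(t,f)\ge\F_r(t,f)+\frac12\av{b_r\circ f}$.
\end{proof}

\subsection{Variations of almost maximal discs}
\

Let $Y$ be a holomorphic section of $f^*TZ$ near $\overline\Delta$. We define
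\[
\|Y\|_f=\max_{\partial\Delta}\frac{\|Y\|}{1-x\circ f},\qquad
f_s=\varrho(f+sY),
\]
so that $\partial_sf_s=Y$ at $s=0$.

\begin{lem}\label{lem:taylor}
Fix $r$ and $D>0$. There are $K,\delta_0>0$ with the following property. Let
$(t,f)$ be $(r,\delta)$-maximal with $\delta\le\delta_0$ and $|t|\le t_0/2$. Let
$\|Y\|_f\le D$ and $\sigma\in\{0,1\}$. Then
$\Psi(s)=\F_r(te^{\sigma s},f_s)$ satisfies
\[
|\partial_s\Psi(0)|\le K\delta^{1/2},\qquad
\partial_s\partial_{\bar s}\Psi(0)\le K\delta^{1/3}.
\]
\end{lem}

\begin{proof}
All constants in this proof are independent of $(t,f,Y)$. The boundary of $f$
lies in the compact set $\{N\le r^2\}$. By the maximum principle in the ambient
Euclidean space, $f(\overline\Delta)$ lies in a fixed compact subset of $Z$, and
the Euclidean norm of $Y$ is uniformly bounded on $\overline\Delta$. On
$\partial\Delta$ this norm is $O(1-x\circ f)$. So there is a uniform
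$s_0\in(0,1/2]$ such that for $|s|\le s_0$ the disc $f_s$ is defined and
\[
1-x\circ f_s\ge\tfrac12(1-x\circ f)\quad\text{on }\partial\Delta .
\]
For these $s$ we also have $|te^{\sigma s}|\le t_0$, and thus
$\Psi(s)\le\Psi(0)+\delta$.

We claim that the derivatives of $\Psi$ of orders $1,2,3$ are uniformly bounded
on $|s|\le s_0$. For the term $T(f_s)$ this follows from Lemma \ref{lem:T}. For
the barrier, derivatives of $b_r$ of order $j\ge1$ are $O((1-x)^{-j})$. In the
chain rule each is multiplied by $j$ derivatives of $f_s$ in $s$, and each of
these is $O(1-x\circ f)$. The remaining terms are clear.

Now apply Taylor's formula. Testing on $|s|=\delta^{1/2}$ gives the first
inequality. Averaging over $|s|=\delta^{1/3}$ gives the second.
\end{proof}

The first variation produces a holomorphic vector field along $f$.

\begin{lem}\label{lem:field}
Fix $r$. There is $K'>0$ such that, for all small $\delta$ and every
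$(r,\delta)$-maximal pair with $|t|\le t_0/2$, there is a holomorphic section
$\widetilde Y$ of $f^*TZ$ near $\overline\Delta$ with
\[
\widetilde Y(0)=Y_G(f(0)),\qquad
\widetilde Y=Y_h+a^{-1}(\partial b_r)^\sharp+e\quad\text{on }\partial\Delta,
\]
where $\av{(1-x\circ f)\|e\|}\le K'\delta^{1/2}$.
\end{lem}

\begin{proof}
Let $\lambda$ be the value of $\partial G_t-a\eta$ at $f(0)$. Let $\alpha$ be
the restriction of $\partial h_t+\partial b_r-a\eta$ to the boundary of $f$.
Lemma \ref{lem:T}, and Lemma \ref{lem:taylor} with $\sigma=0$ and $D=1$, give
\[
|\lambda(Y(0))-\av{\alpha(Y)}|\le K\delta^{1/2}\|Y\|_f
\]
for all holomorphic $Y$. By the Hahn--Banach theorem, there is a measure $\mu$
on $\partial\Delta$ with values in $f^*T^*Z$ such that
\[
\lambda(Y(0))=\av{\alpha(Y)}+\int Y\,d\mu,\qquad
\int(1-x\circ f)\,d\|\mu\|\le K\delta^{1/2}.
\]
Trivialize $f^*TZ$ holomorphically near $\overline\Delta$, and take for $Y$ the
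monomials $y^k$ times the frame vectors. The measure
$\alpha\,d\theta/2\pi+\mu$ then annihilates $y^k$ for all $k\ge1$, and its total
mass is $\lambda$. By the theorem of F. and M. Riesz, it equals
$\widetilde\alpha\,d\theta/2\pi$ for some $\widetilde\alpha$ in the Hardy space
$H^1$ with $\widetilde\alpha(0)=\lambda$.

In the trivialization, replace $\widetilde\alpha(y)$ by $\widetilde\alpha(cy)$
with $c<1$ close to $1$. Then $\widetilde\alpha$ is holomorphic near
$\overline\Delta$, its value at $0$ is unchanged, and
\[
\av{(1-x\circ f)\|\widetilde\alpha-\alpha\|}\le2K\delta^{1/2}.
\]
Take $\widetilde Y=a^{-1}\widetilde\alpha^{\,\sharp}$. This is holomorphic
because \eqref{eq:sharp} is, and the bound on $e$ holds because \eqref{eq:sharp}
is bounded on $\{N\le r^2\}$.
\end{proof}

\subsection{The parameter stays away from zero}
\

\begin{prop}\label{prop:key}
There is $B\ge1$, depending only on $(X,\omega,a)$, with the following property.
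For any $\Lambda$ and $\epsilon$, one can choose $r$ and $\delta$ so that every
$(r,\delta)$-maximal pair has $|t|>t_0/2$.
\end{prop}

\begin{proof}
Let $(t,f)$ be $(r,\delta)$-maximal with $|t|\le t_0/2$, where $\delta$ is small
depending on $r$. Take $\widetilde Y$ and $e$ from Lemma \ref{lem:field}. To
shorten the notation, we regard $x$, $b_r$, $h_t$ as functions on
$\partial\Delta$ by composing with $f$.

\emph{Step 1: truncating $\widetilde Y$.} On $\partial\Delta$, put
\[
e_1=(1-x)\|e\|,\qquad \psi=-2\log(1-x)+\log(1+e_1)\ \ge0 .
\]
The function $\psi$ is continuous. Choose a polynomial $P$ with $P(0)\in\R$ and
$\psi\le\operatorname{Re}P\le\psi+\delta$ on $\partial\Delta$. Set
\[
\chi=e^{-P},\qquad Y=\chi\widetilde Y,\qquad
m=\frac2r\av{b_r}+\av{e_1}+\delta .
\]
By Lemmas \ref{lem:apriori} and \ref{lem:field},
\begin{equation}\label{eq:rm}
rm\le4(M_{2r}-M_r+\delta)+r(K'\delta^{1/2}+\delta).
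\end{equation}
The right side is as small as we like if we take first $r$ large and then
$\delta$ small. In particular we may assume $rm\le1$.

On $\partial\Delta$ we have $|\chi|\le(1-x)^2/(1+e_1)\le1$. Moreover $\chi(0)$
is real and $0\le P(0)\le m$. Hence
\begin{equation}\label{eq:chi}
0\le1-\chi(0)\le m,\qquad
\av{|1-\chi|^2}=1-2\chi(0)+\av{|\chi|^2}\le2m .
\end{equation}
Lemma \ref{lem:local}(1),(4) gives, on $\partial\Delta$,
\begin{gather*}
\|\chi Y_h\|\le C(1-x),\qquad
\|\chi(\partial b_r)^\sharp\|\le\sqrt x\,(1-x),\\
\|\chi e\|\le(1-x)\frac{e_1}{1+e_1}.
\end{gather*}
So $\|Y\|_f\le C$.

Write $Y=Y_h+E$ on $\partial\Delta$. The same three bounds show that
\[
\|E\|^2\le C(|1-\chi|^2+x+e_1).
\]
Since $x\le b_r/r$, it follows from \eqref{eq:chi} that
$\av{\|E\|^2}\le Cm$. Now $h_t\le2r$ on $\partial\Delta$ and $\av{h_t}\le12$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:E}
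\av{h_t\|E\|^2}\le Crm,\qquad \av{h_t\|E\|}\le C\sqrt{rm}.
\end{equation}

\emph{Step 2: the second variation.} Let $\Psi(s)=\F_r(te^s,f_s)$ for this $Y$,
and let $u=\pi_*Y$. The term $\epsilon\log|te^s|^2$ is harmonic in $s$. So Lemma
\ref{lem:T} gives
\begin{multline*}
\partial_s\partial_{\bar s}\Psi(0)=B|t|^2+\Lv G_t(Y(0))+a|u(0)|^2\\
-a\av{|u|^2}-\av{\Lv h_t(Y)}-\av{\Lv b_r(Y)} .
\end{multline*}
We estimate the terms with Lemma \ref{lem:local}. At the centre,
$Y(0)=Y_G+(\chi(0)-1)Y_G$. By \eqref{eq:chi},
\[
|\Lv G_t(Y(0))|\le C(|t|^2+m).
\]
On the boundary, \eqref{eq:E} and the bounds $\av{h_t}\le12$ and
$\|Y\|_f\le C$ give
\begin{gather*}
\av{|u|^2}\le C(|t|^2+m),\qquad
\av{|\Lv h_t(Y)|}\le C(|t|^2+\sqrt{rm}),\\
\av{|\Lv b_r(Y)|}\le C\av{b_r}\le Crm .
\end{gather*}
Altogether,
\[
\partial_s\partial_{\bar s}\Psi(0)\ge(B-C_0)|t|^2-C_0\sqrt{rm},
\]
where $C_0$ depends only on $(X,\omega,a)$. In particular it does not depend on
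$B$.

\emph{Step 3: the choice of constants.} Fix $B=C_0+1$. Lemma \ref{lem:apriori},
and Lemma \ref{lem:taylor} with $\sigma=1$, now yield
\[
t_1^2\le C_0\sqrt{rm}+K\delta^{1/3}.
\]
Here $t_1>0$ is independent of $r$ and $\delta$, and $K$ is independent of
$\delta$. By \eqref{eq:rm}, this inequality fails if we take first $r$ large and
then $\delta$ small. For such $r$ and $\delta$, no $(r,\delta)$-maximal pair has
$|t|\le t_0/2$.
\end{proof}

\begin{thm}\label{thm:discs}
Suppose that $Z$ is Stein and $TX$ is not nef. Then there are a constant $A$ and
discs $f_k$ in $Z$ with
\[
\av{\sqrt{N\circ f_k}}\le A,\qquad N(f_k(0))\to\infty .
\]
\end{thm}

\begin{proof}
Fix $B$ as in Proposition \ref{prop:key}, and let $A=24/t_0$. Given $L$, take a
disc $\xi$ in $T^*X$ as in Lemma \ref{lem:test}. Its projection to $X$ lifts to
a disc $q$ in $Z$, because torsors under vector bundles are trivial over a disc.

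Consider the discs $f^t=q+t^{-1}\xi$ in $Z$. They satisfy $T(f^t)=T(\xi)$, and
$|t|^2N\circ f^t\to|\xi|^2$ uniformly as $t\to0$. So for some small $t\ne0$,
\[
\log\big(1+|t|^2N(f^t(0))\big)-aT(f^t)-\av{h_t\circ f^t}\ge L-2 .
\]
Having fixed this $t$, choose $\Lambda$ so large and $\epsilon$ so small that
$\F(t,f^t)\ge L-4$. Then $M\ge L-4$.

Now let $(t,f)$ be an $(r,\delta)$-maximal pair, with $r$ and $\delta$ given by
Proposition \ref{prop:key}. Since $|t|>t_0/2$, Lemma \ref{lem:apriori} shows
that
\[
\av{\sqrt{N\circ f}}\le\frac2{t_0}\av{h_t\circ f}\le A .
\]
On the other hand, \eqref{eq:upper} gives
\[
\log\big(1+N(f(0))\big)\ge G_t(f(0))\ge M-3\ge L-7 .
\]
The constant $A$ does not depend on $L$, and $L$ is arbitrary.
\end{proof}

\begin{thm}\label{thm:nef}
Suppose that $Z$ is Stein and has a plurisubharmonic exhaustion $\varphi$ with
$\varphi\le c\sqrt N$ for some $c>0$. Then $TX$ is nef.
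\end{thm}

\begin{proof}
Otherwise the discs of Theorem \ref{thm:discs} satisfy
$\varphi(f_k(0))\le\av{\varphi\circ f_k}\le cA$. Their centres then stay in a
compact set, which contradicts $N(f_k(0))\to\infty$.
\end{proof}

\begin{rmk}
Linear growth enters through Lemma \ref{lem:local}(3). For
$h=(1+\nu)^{\beta/2}$, the computation in Appendix \ref{app} gives an error of
order $|t|^2\nu^{3\beta/2-1}$. This is dominated by $|t|^2h$ only when
$\beta\le1$.
\end{rmk}

\section{Examples: functions of exponential type from nef tangent bundles}

We start with the two building blocks.

\begin{eg}\label{eg:torus}
Let $X=\C^n/\Gamma$ with the flat metric in a given K\"ahler class. Choose linear
coordinates with $\rho=|z|^2$. Then $\eta=(p_j-\bar z^j)dz^j$, and $Z$ is the
quotient of $\C^{2n}$ by the translations $(\gamma,\bar\gamma)$,
$\gamma\in\Gamma$. A basis of $\Gamma$ gives a complex basis of $\C^{2n}$. In
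the corresponding coordinates $\zeta$, we have
\[
Z=\C^{2n}/\mathbb Z^{2n}\cong(\C^*)^{2n},
\]
and $|\eta|$ is comparable to $|\operatorname{Im}\zeta|$; compare \cite{GW}. The
functions $e^{\pm2\pi i\zeta_j}$ are of exponential type and embed $Z$ as a
closed submanifold.

Averaging a plurisubharmonic exhaustion over the real translations gives a
convex exhaustion in the variable $\operatorname{Im}\zeta$. Such a function
grows at least linearly. So no plurisubharmonic exhaustion of $Z$ is
$o(\sqrt N)$.
\end{eg}

\begin{eg}\label{eg:fano}
Let $F$ be a Fano manifold with nef tangent bundle, and let $Z_F$ be a canonical
extension. By \cite[Theorem A]{Wang}, $TF$ is big. We recall the argument of
\cite[Theorem 1.2]{HP}.

Compactify $Z_F$ to a projective bundle $\overline Z_F$, with divisor $D$ at
infinity. The normal bundle of $D$ is the tautological bundle of $TF$, so $D$ is
nef and big. Also $-K_{\overline Z_F}=(\dim F+1)D$. By the base point free
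theorem, some multiple $dD$ is base point free.

Let $\mathcal P$ be the finite-dimensional space of holomorphic functions on
$Z_F$ that have degree at most $d$ on the fibres. It follows that the evaluation
map $\operatorname{ev}:Z_F\to\mathcal P^*$ is proper. It is finite, because
$Z_F$ has no compact subvarieties of positive dimension
\cite[Proposition 2.7]{GW}.
\end{eg}

\begin{thm}\label{thm:converse}
If $TX$ is nef, then there is a finite holomorphic map $Z\to\C^m$ whose
components are of exponential type.
\end{thm}

\begin{proof}
We may pass to a finite \'etale cover of $X$. Indeed, let $Z'\to Z$ be the
induced cover, and let $\Phi'$ be such a map on $Z'$. Consider the polynomial
\[
\prod_{q'\mapsto q}\big(\tau-c_j\Phi'_j(q')\big)
\]
in the variables $(\tau,c)$. Its coefficients are functions of $q\in Z$ of
exponential type. They determine the points $\Phi'(q')$ up to order, and they
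define a finite map.

We use the structure theorem of Demailly--Peternell--Schneider and Cao, as
stated in \cite[Theorem 2.1]{Muller}. After a finite \'etale cover,
\[
X=(\C^g\times F)/\Gamma ,
\]
where $F$ is Fano with nef tangent bundle. The lattice $\Gamma\subset\C^g$ acts
by translations on $\C^g$, and through a homomorphism to the linear algebraic
group $\operatorname{Aut}(F)$ on $F$. After shrinking $\Gamma$, the Zariski
closure $H$ of its image is connected and commutative.

Choose $H$-linearized line bundles $L_j$ on $F$ whose classes span $H^2(F,\R)$.
They descend to line bundles $L_j'$ on $X$. Since $b_1(F)=0$, the Leray spectral
sequence gives
\[
[\omega]=c_j\,c_1(L'_j)+\beta,\qquad c_j\in\R,
\]
where $\beta$ is pulled back from $\C^g/\Gamma$. By Borel's theorem, $H$ has a
fixed point on $F$. This point defines a section of $X\to\C^g/\Gamma$ along
which the $L_j'$ are flat. Restricting to that section shows that $\beta$ is a
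K\"ahler class on the torus.

The torsor $Z$ depends linearly on its class. Up to a constant, the torsor of
$c_1(L'_j)$ is the bundle of connections on $L'_j$. On $\C^g\times F$, such a
connection splits $\Gamma$-equivariantly into a connection along $F$ and a
covector on $\C^g$. As in \cite{Muller}, we obtain an isomorphism of affine
bundles over $X$,
\[
Z\cong(Z_F\times\C^{2g})/\Gamma .
\]
Here $H$ acts on $Z_F$ by affine bundle automorphisms, through the
linearizations. On $\C^{2g}$, the lattice $\Gamma$ acts as $\mathbb Z^{2g}$ in
the coordinates $\zeta$ of Example \ref{eg:torus}.

The exponential map of $H$ is onto. So the $j$-th generator of $\Gamma$ acts on
$Z_F$ as $\exp\Theta_j$ for some $\Theta_j\in\operatorname{Lie}H$. The map
\[
(q,\zeta)\mapsto\big(\exp(-\zeta_j\Theta_j)\,q,\ e^{2\pi i\zeta}\big)
\]
induces a biholomorphism $Z\cong Z_F\times(\C^*)^{2g}$. The map
$\operatorname{ev}$ of Example \ref{eg:fano} is equivariant for the linear
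action of $H$ on $\mathcal P^*$. Hence
\[
\Phi(q,\zeta)=\big(\exp(-\zeta_j\Theta_j)\operatorname{ev}(q),\
e^{2\pi i\zeta},\ e^{-2\pi i\zeta}\big)
\]
is a finite map on $Z$.

It remains to bound $\Phi$. Over a bounded fundamental domain in $\C^g$, we have
$|\zeta|=O(\sqrt N)$ and $|\operatorname{ev}(q)|=O(N^{d/2})$. So $\Phi$ is of
exponential type.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. On Fano manifolds the
theorem replaces transcendental functions by algebraic ones. The following is
the exponential-type case of a conjecture in \cite{HP2}.

\begin{cor}
Let $X$ be a Fano manifold. If $Z$ has a finite holomorphic map to some $\C^m$
with components of exponential type, then it has one whose components are
polynomial along the fibres.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $TX$ is nef. Now apply Example \ref{eg:fano}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{app}

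Fix $q\in Z$. Choose coordinates centred at $\pi(q)$, and a potential, with
$\rho=|z|^2+O(|z|^4)$. Then $q=(0,p)$ and $N(q)=1+|p|^2$. Near $q$, the
components of $\eta$ are $p_j-\bar z^j+O(|z|^3)$, and the metric is
$\delta_{jk}+O(|z|^2)$. For $Y=(u,w)\in T_qZ$ we get
$\|Y\|^2=|u|^2+|w|^2/N$ and
\begin{equation}\label{eq:N}
\partial N(Y)=\bar p\cdot w-p\cdot u,\qquad
\Lv N(Y)=|w|^2+|u|^2+R(u,p).
\end{equation}
Here $\Lv N$ is the Levi form of $N$, and the curvature term satisfies
$|R(u,p)|\le C|u|^2|p|^2$. In particular,
\begin{equation}\label{eq:crude}
|\partial N(Y)|\le2N\|Y\|,\qquad|\Lv N(Y)|\le CN\|Y\|^2 .
\end{equation}
By \eqref{eq:sharp},
\[
\eta^\sharp=(0,p),\qquad(\partial N)^\sharp=(-\bar p,-p),\qquad
\|(\partial N)^\sharp\|\le\sqrt N .
\]

\emph{Proof of (4).} We have $\partial b_r=\partial N/(r(1-x))$, which gives the
first bound. By \eqref{eq:crude},
\[
|\Lv b_r(Y)|\le\frac{|\Lv N(Y)|}{r(1-x)}+\frac{|\partial N(Y)|^2}{r^3(1-x)^2}
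\le\frac{Crx\|Y\|^2}{(1-x)^2}.
\]
Finally $rx\le b_r$.

\emph{Proof of (1).} Put $\nu=|t|^2N$ and $\kappa=|t|^2g'(\nu)/a$. Then
\[
Y_g=(-\kappa\bar p,\,-(1+\kappa)p).
\]
For both $g=G$ and $g=h$, we have $0\le g'\le1$ and $g'\sqrt\nu\le1$. So
$\kappa\le1/a$ and $\kappa|p|\le|t|/a$, which proves (1).

\emph{Proof of (2) and (3).} Regard $\nu=|te^s|^2N$ as a function on
$\C\times Z$. By \eqref{eq:N}, its first derivative and its Levi form on the
vector $(1,Y)$ are
\begin{align*}
\partial\nu&=|t|^2\,(N+\bar p\cdot w-p\cdot u),\\
\Lv\nu&=|t|^2\big(1+|p+w|^2+|u|^2-2\operatorname{Re}(p\cdot u)+R(u,p)\big).
\end{align*}
For $Y=Y_g$ the leading terms cancel, and we are left with
\[
\partial\nu=|t|^2,\qquad
\Lv\nu=|t|^2\big(1+2\kappa^2|p|^2+2\kappa|p|^2+R(-\kappa\bar p,p)\big).
\]
Since $\kappa|p|^2\le\nu g'/a$ and $\kappa\le1/a$, it follows that
\[
|\Lv g_t(Y_g)|=\big|g'\Lv\nu+g''|\partial\nu|^2\big|
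\le C|t|^2\big(g'\,(1+\nu g')^2+|g''|\big).
\]
The right side is at most $C|t|^2$ for $g=G$, and at most $C|t|^2h_t$ for $g=h$.
This proves (2) and (3) when $E=0$.

For general $E$, we use \eqref{eq:crude}. It shows that the Levi form of
$g(\nu)$ on any vector $(\sigma,Y)$ is bounded in absolute value by
\[
C\,(\nu g'+\nu^2|g''|)\,(|\sigma|^2+\|Y\|^2).
\]
The factor $\nu g'+\nu^2|g''|$ is at most $2$ for $g=G$, and at most $h_t$ for
$g=h$. Expand the Levi form on $(1,Y_g)+(0,E)$ and use $\|Y_g\|\le C$. The terms
that involve $E$ are bounded by $C(\|E\|+\|E\|^2)$ times this factor. This
finishes the proof. \qed

\end{document}
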